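\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\rs}{\mathrm{s}}
\newcommand{\ru}{\mathrm{u}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Positivity of the top Lyapunov exponent: a short proof]{A short proof of the positivity of the top Lyapunov exponent for typical cocycles over hyperbolic bases}
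\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending a theorem of Viana, Bessa, Bochi, Cambrainha, Matheus, Varandas and Xu showed that typical cocycles over a hyperbolic system, with values in a noncompact semisimple group, have a positive Lyapunov exponent. This note gives a short proof of their theorem, Viana's case included, which uses typical points instead of periodic ones.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an ergodic transformation of a probability space $(M,\mu)$, and let $A\colon M\to \mathrm{SL}(d,\mathbb{C})$ be bounded and measurable. The \emph{linear cocycle} $(A,f)$ generates the matrices $A^{(n)}(x):=A(f^{n-1}x)\cdots A(fx)A(x)$. Their growth rate
\[
\lambda_1(A):=\lim_{n\to\infty}\frac1n\log\|A^{(n)}(x)\|,
\]
the \emph{top Lyapunov exponent}, is the same nonnegative number for almost every $x$. A basic problem is to decide how exceptional it is for this number to be zero.

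For independent matrices, Furstenberg \cite{F} found that $\lambda_1=0$ forces the existence of a common invariant measure on projective space. Ledrappier \cite{L} extended this to dependent matrices, in what is now called the invariance principle; see \cite{AV,TY} and the survey \cite{Lsurvey}. Following work with Bonatti and G\'omez-Mont \cite{BGV}, Viana \cite{V} deduced that, over a hyperbolic measure with local product structure, the H\"older cocycles with $\lambda_1=0$ form a set of infinite codimension. Bessa, Bochi, Cambrainha, Matheus, Varandas and Xu \cite{BBCMVX} then passed from special linear groups to noncompact semisimple groups acting irreducibly.

The proof in \cite{BBCMVX} rests on most of \cite{V}. One builds holonomy blocks, gives them a Markov structure in order to apply Ledrappier's theorem, and upgrades the resulting measurable family of projective measures to a continuous one. One then uses a closing lemma to construct periodic and homoclinic points inside the support of the measure on a holonomy block. Finally, the matrices attached to these points are studied by means of theorems of Breuillard and Zimmer and the Cartan decomposition.

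In this note we prove the theorem of \cite{BBCMVX} without quoting any of those results. There are three simplifications.
\begin{itemize}
\item We use holonomies around stable--unstable quadrilaterals with \emph{typical} corners. Almost everywhere statements then suffice, and the blocks, the continuous families and the periodic points all disappear. The exceptional null set depends on the cocycle, but only countably many cocycles need to be considered.
\item We obtain the invariance principle directly, by rounding the projective coordinate and applying the pigeonhole principle to its entropy. The argument needs no bounds on the holonomies, and hence no Markov structure.
\item All the quadrilaterals share a corner, so we get arbitrarily many matrices preserving one and the same measure. A crude dimension count then replaces the structure theory of the group.
\end{itemize}
What we take for granted is the ergodic theorems, stable manifolds and their subordinate partitions, and textbook facts on entropy, Hausdorff dimension and semi-algebraic sets.

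Several ideas are borrowed. The general plan (zero exponents yield holonomies, holonomies preserve measures, and they depend submersively on the cocycle) is that of \cite{V}, and the use of semi-algebraic sets comes from \cite{BBCMVX}. Loops with slow recurrence were used to produce submersions by Avila, Santamaria and Viana \cite{ASV}, over volume-preserving partially hyperbolic maps. The dimension estimate in Lemma~\ref{l.slow} is an easy case of arguments of Ledrappier and Young \cite{LY}. Deducing invariance from a small entropy increment is familiar from random walks \cite{KV,BDKY}; see \cite{GMSY} for a recent instance.

\section{Precise setting}\label{s.setting}

This section fixes notation, lists the background from Pesin theory, and states the theorem.

\subsection{Lyapunov exponents}

Let $\K$ be $\mathbb{R}$ or $\mathbb{C}$, let $d\ge2$, and write $\PP:=\mathbb{P}^{d-1}(\K)$. For an invertible matrix $g$, put $\kappa(g):=\|g\|\,\|g^{-1}\|$, using the Euclidean operator norm. The function $\kappa$ is submultiplicative, and $\kappa(g)^2$ is a Lipschitz constant for the projective actions of $g$ and $g^{-1}$. If $\det g=1$ then $1\le\kappa(g)\le\|g\|^d$.

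From now on $f$ is invertible, and we set $A^{(-n)}(x):=A^{(n)}(f^{-n}x)^{-1}$, which defines a cocycle over $f^{-1}$. By the subadditive ergodic theorem, $\lambda_1(A)=0$ implies
\begin{equation}\label{e.zero}
\lim_{n\to\pm\infty}\frac1{n}\log\kappa(A^{(n)}(x))=0\quad\text{almost everywhere and in }L^1(\mu).
\end{equation}

\subsection{Hyperbolic measures and local product structure}\label{ss.hyp}

Throughout, $M$ is a compact Riemannian manifold, $f$ is a $C^{1+\alpha}$ diffeomorphism of $M$, and $\mu$ is an ergodic non-atomic invariant probability measure which is \emph{hyperbolic}: no Lyapunov exponent of $Df$ vanishes. Each statement about stable objects has an unstable counterpart, obtained by passing to $f^{-1}$.

Let $W^\rs(x)$ be the set of points whose forward orbit approaches that of $x$ exponentially fast. By the stable manifold theorem (see \cite{BP}), there is $\tau>0$ with the following property. For almost every $x$, the set $W^\rs(x)$ is an injectively immersed $C^1$ copy of a Euclidean space, and for each compact disk $D$ in it, the diameter of $f^n(D)$, measured along the stable manifold, is $O(e^{-\tau n})$. Since $\mu$ has no atoms, $\mu(D)=\mu(f^nD)\to0$. Thus
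\begin{equation}\label{e.null}
\mu(W^\rs(x))=\mu(W^\ru(x))=0\quad\text{for almost every }x.
\end{equation}

We use the standard partition subordinate to stable manifolds (\cite[Proposition~3.1]{LS}, \cite[Part I, \S3.1]{LY}; its construction requires only the stable manifold theorem). This is a measurable partition $\xi$ of $(M,\mu)$ such that:
\begin{itemize}
\item the partitions $\xi_n:=f^n\xi$ become finer as $n$ grows, and converge to the partition into points;
\item for almost every $x$, the atom $\xi(x)$ lies in $W^\rs(x)$ and contains the ball of $W^\rs(x)$ with center $x$ and radius $\rho(x)$, where $\rho>0$ is a measurable function.
\end{itemize}
Fix $\rho_0>0$ with $\mu\{\rho\ge\rho_0\}>0$. Typical orbits visit this set infinitely often, so
\begin{equation}\label{e.atom}
\text{for almost every $x$ and every $y\in W^\rs(x)$, there is $n\ge0$ with $f^ny\in\xi(f^nx)$.}
\end{equation}

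Let $R$ be the intersection of a hyperbolic (Pesin) block with a small ball. For $x,y\in R$, the local unstable manifold of $x$ meets the local stable manifold of $y$ at a single point
\[
[x,y]\in W^\ru(x)\cap W^\rs(y).
\]
These points form a box containing $R$. The box is homeomorphic to a product, in which $[x,y]$ takes one coordinate from $x$ and the other from $y$. We assume that $\mu$ has \emph{local product structure} \cite{V}: its restriction to each such box is equivalent to the product of its two marginals. Fix one set $R$ with $\mu(R)>0$. We only need the following consequence of Fubini's theorem:
\begin{equation}\label{e.product}
\text{if $\mu(X)=1$, then $[x,y]\in X$ for almost every $(x,y)\in R^2$.}
\end{equation}
Here and below, powers of $R$ carry the corresponding powers of $\mu$.

\subsection{Space of cocycles}

Let $G$ be a closed subgroup of $\mathrm{SL}(d,\K)$ with Lie algebra $\mathfrak g$. Take an integer $r\ge0$ and $\nu\in[0,1]$ with $r+\nu>0$. The $C^r$ maps $M\to G$ with $\nu$-H\"older $r$-th derivative form a Banach manifold $C^{r,\nu}(M,G)$, with charts $Y\mapsto A\exp Y$ defined near $0\in C^{r,\nu}(M,\mathfrak g)$.

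Put $\beta:=\min(r+\nu,1)$, and let $\cB$ be the complex Banach space of $\beta$-H\"older maps $M\to\mathbb{C}^{d\times d}$. The inclusion of $C^{r,\nu}(M,G)$ in $\cB$ is smooth.

\subsection{Statement of the result}

As in \cite{BBCMVX}, let $\mathbf G\subset\mathrm{SL}(d,\mathbb{C})$ be a connected algebraic group defined over $\K$, and suppose that $G:=\mathbf G\cap\mathrm{SL}(d,\K)$ is semisimple, is noncompact, and acts irreducibly on $\K^d$. (The proof will not use semisimplicity.) Write
\[
\sZ:=\{A\in C^{r,\nu}(M,G):\lambda_1(A)=0\}.
\]

\begin{maintheorem}[{\cite[Theorem A]{BBCMVX}}]\label{t.main}
Let $G$ and $(r,\nu)$ be as above. Suppose that a $C^{1+\alpha}$ diffeomorphism $f$ of a compact manifold $M$ preserves a probability measure $\mu$ that is ergodic, hyperbolic, non-atomic and has local product structure. Then $\lambda_1>0$ on an open and dense set $\sG\subset C^{r,\nu}(M,G)$ whose complement has infinite codimension.
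\end{maintheorem}

Infinite codimension is understood in the sense in which it is proved in \cite[\S3.4]{BBCMVX}: for every $A\in\sZ$ and every integer $c\ge1$, there is a neighborhood $\cV$ of $A$ such that $\cV\setminus\sG$ lies in a Whitney stratified set of codimension at least $c$.\footnote{The set $\sZ$ need not be closed; compare \cite{BocV}. Here, as in \cite{BBCMVX}, the neighborhoods are centered at points of $\sZ$, and not at the other points of its closure.}

\section{Proofs}

We construct holonomies in Subsection~\ref{ss.hol}, and show in Subsection~\ref{ss.loops} that the holonomies around typical loops can be perturbed freely. Subsection~\ref{ss.dis} shows that they preserve a measure when the exponent vanishes, and Subsection~\ref{ss.alg} that this condition has large codimension. The theorem follows in Subsection~\ref{ss.end}.

Fix $A\in\sZ$ for the whole section, and put $\theta:=\beta\tau/2$.

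\subsection{Holonomies}\label{ss.hol}

For $n\in\mathbb{Z}$, let $H^n_{x,y}(B):=B^{(n)}(y)^{-1}B^{(n)}(x)$.

\begin{lemma}\label{l.hol}
There is an open ball $\cU\subset\cB$ centered at $A$ such that, for almost every $x$ and all $y\in W^\rs(x)$ and $z\in W^\ru(x)$, the limits
\[
H^\rs_{x,y}(B):=\lim_{n\to+\infty}H^n_{x,y}(B),\qquad H^\ru_{x,z}(B):=\lim_{n\to+\infty}H^{-n}_{x,z}(B)
\]
exist and are bounded on $\cU$, with errors $O(e^{-\theta n})$ uniformly in $B\in\cU$.
\end{lemma}

\begin{proof}
By \eqref{e.zero}, $\int\log\kappa(A^{(N)})\,d\mu<\theta N$ for some $N\ge1$. Take $\cU$ so small that the matrices $B(x)$, $B\in\cU$, have uniformly bounded inverses, and that the functions
\[
a_n(x):=\sup_{B\in\cU}\log\kappa(B^{(n)}(x))
\]
satisfy $\int a_N\,d\mu<\theta N$. The sequence $(a_n)$ is subadditive, so $\lim a_n(x)/n<\theta$ for almost every $x$. Now $H^{n+1}_{x,y}=H^n_{x,y}\,(\mathrm{Id}+E_n)$, where
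\[
E_n=B^{(n)}(x)^{-1}\big(B(f^ny)^{-1}B(f^nx)-\mathrm{Id}\big)B^{(n)}(x).
\]
We have $\|E_n\|=O(e^{\theta n}e^{-\beta\tau n})=O(e^{-\theta n})$ uniformly on $\cU$, and so the infinite product converges at the stated rate. Since $\int a_{-N}\,d\mu=\int a_N\,d\mu$, the same argument applies to $f^{-1}$.
\end{proof}

If $B$ takes values in $G$, then these \emph{holonomies} belong to $G$, which is closed in $\mathbb{C}^{d\times d}$. Passing to the limit in the corresponding identities for $H^n$ gives
\begin{equation}\label{e.rel}
H^\rs_{x,z}=H^\rs_{y,z}H^\rs_{x,y},\qquad H^\rs_{f^nx,f^ny}\,B^{(n)}(x)=B^{(n)}(y)\,H^\rs_{x,y}.
\end{equation}

\subsection{Typical loops}\label{ss.loops}

To perturb the cocycle near a typical point, we need to know that orbits do not approach that point too quickly.

\begin{lemma}\label{l.slow}
Let $0<\varepsilon<\tau$, and consider the condition
\begin{equation}\label{e.slow}
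\dist(f^ny,x)\ge e^{-\varepsilon|n|}\quad\text{for all but finitely many }n\in\mathbb{Z}.
\end{equation}
For each $y\in M$, it holds for almost every $x$. For almost every $x$, it also holds with $y=x$.
\end{lemma}

\begin{proof}
By symmetry we only consider $n>0$. Let $\mu_x$ be the conditional measure of $\mu$ on $\xi(x)$, and let $p(x):=\mu_x(\xi_1(x))$. Conditioning successively and using the invariance of $\mu$, we get
\[
\mu_x(\xi_n(x))=p(x)\,p(f^{-1}x)\cdots p(f^{-n+1}x).
\]
Suppose that $p=1$ almost everywhere. Then $\mu_x$ is the Dirac mass at $x$, so some invariant set of full measure meets each atom at most once. By \eqref{e.atom}, some set of full measure meets each stable manifold at most once. By \eqref{e.product}, $y=[x,y]\in W^\ru(x)$ for almost every $(x,y)\in R^2$, which contradicts \eqref{e.null}.

Hence $\int\log p\,d\mu\in[-\infty,0)$. By the ergodic theorem there is $b>0$ such that, for almost every $x$ and all large $n$, some $k\in[n/2,n]$ satisfies
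\[
\rho(f^{-k}x)\ge\rho_0\quad\text{and}\quad\mu_x(\xi_k(x))\le e^{-bn}.
\]
Let $L>1$ be a bound for $\|Df^{-1}\|$. The atom $\xi_k(x)=f^k(\xi(f^{-k}x))$ contains the ball of $W^\rs(x)$ with center $x$ and radius $\rho_0L^{-n}$. So almost every conditional measure has lower pointwise dimension at least $b/\log L$ almost everywhere. By the mass distribution principle, it vanishes on sets of Hausdorff dimension zero. (On a $C^1$ immersed manifold, the intrinsic and ambient metrics give the same Hausdorff dimension.)

For any sequence $(q_n)$ in $M$, the points $x$ with $\dist(q_n,x)<2e^{-\varepsilon n}$ for infinitely many $n$ form a set of Hausdorff dimension zero. Taking $q_n=f^ny$ proves the first claim. For the second, work in one atom of $\xi$ and take $q_n=f^nq$, where $q$ is a point of that atom. This suffices because $\dist(f^nx,f^nq)=O(e^{-\tau n})$ for every $x$ in the atom.
\end{proof}

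Given $(x_0,\dots,x_l)\in R^{l+1}$, put $y_i:=[x_0,x_i]$ and $z_i:=[x_i,x_0]$ for $1\le i\le l$. We obtain $l$ loops $x_0\to y_i\to x_i\to z_i\to x_0$ with alternately unstable and stable sides. We call their vertices \emph{corners}, and define
\[
\Phi(B):=(g_1(B),\dots,g_l(B)),\qquad g_i:=H^\rs_{z_i,x_0}\,H^\ru_{x_i,z_i}\,H^\rs_{y_i,x_i}\,H^\ru_{x_0,y_i}.
\]
By \eqref{e.product} and Lemma~\ref{l.hol}, $\Phi$ is defined on $\cU$ for almost every $(x_0,\dots,x_l)$.

\begin{lemma}\label{l.sub}
For almost every $(x_0,\dots,x_l)\in R^{l+1}$, the map $\Phi\colon\cU\cap C^{r,\nu}(M,G)\to G^l$ is smooth, is continuous for the $C^0$ distance, and is a submersion at $A$.
\end{lemma}

\begin{proof}
Define $\Phi_n$ like $\Phi$, with $H^n$ and $H^{-n}$ in place of $H^\rs$ and $H^\ru$. It is a rational function of the matrices $B(f^kw)$, where $w$ is a corner and $-n\le k<n$. By Lemma~\ref{l.hol}, $\Phi-\Phi_n=O(e^{-\theta n})$ uniformly on $\cU$. Hence $\Phi$ is $C^0$-continuous and holomorphic on $\cU$, and Cauchy's estimate gives
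\begin{equation}\label{e.cauchy}
\|D\Phi(A)-D\Phi_n(A)\|=O(e^{-\theta n})\quad\text{as operators on }\cB.
\end{equation}

Let $\varepsilon:=\theta/2$ and fix $i\ge1$. We claim that, almost surely, there is $\delta>0$ such that
\begin{equation}\label{e.sep}
\dist(f^kw,x_i)\ge\delta e^{-\varepsilon|k|}\quad\text{for all corners $w$ and $k\in\mathbb{Z}$ with $(w,k)\ne(x_i,0)$.}
\end{equation}
In each direction of time, the orbit of $w$ is $O(e^{-\tau|k|})$-close to that of one of $x_0,\dots,x_l$. So Lemma~\ref{l.slow} takes care of all but finitely many $k$. The remaining distances are nonzero: almost surely the orbit of $x_i$ is not periodic, contains no other $x_j$, and, by \eqref{e.null}, misses the set $W^\rs(x_0)\cup W^\ru(x_0)$, which contains every $y_j$ and $z_j$. This proves the claim.

Choose smooth functions $\psi_n\colon M\to[0,1]$ with $\psi_n(x_i)=1$, supported in the open ball of radius $\delta e^{-\varepsilon n}$ about $x_i$, and with Lipschitz constants $O(e^{\varepsilon n})$. Given $Y\in\mathfrak g$, consider the curve $B_t:=A\exp(t\psi_nY)$ in $C^{r,\nu}(M,G)$. By \eqref{e.sep}, the only argument of $\Phi_n$ that moves with $t$ is $B_t(x_i)$. It occurs just once, in the factor
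\[
H^n_{y_i,x_i}(B_t)=e^{-tY}H^n_{y_i,x_i}(A).
\]
Therefore, as $n\to\infty$,
\[
D\Phi_n(A)(\psi_nAY)\longrightarrow(0,\dots,0,-PYQ,0,\dots,0),
\]
where the displayed entry is in position $i$, and $P:=H^\rs_{z_i,x_0}H^\ru_{x_i,z_i}$ and $Q:=H^\rs_{y_i,x_i}H^\ru_{x_0,y_i}$ are evaluated at $A$. Since $\|\psi_nAY\|_{\cB}=O(e^{\varepsilon n})$, it follows from \eqref{e.cauchy} that $D\Phi(A)(\psi_nAY)$ has the same limit. The image of $T_AC^{r,\nu}(M,G)$ under $D\Phi(A)$ is finite-dimensional, hence closed, and so it contains this limit. As $P\mathfrak gQ=T_{g_i(A)}G$, these limits span $T_{\Phi(A)}G^l$ when $i$ and $Y$ vary.
\end{proof}

\subsection{Disintegrations}\label{ss.dis}

The next statement is the form of Ledrappier's invariance principle that we need.

\begin{proposition}\label{p.inv}
For each $B\in\sZ\cap\cU$ there are a set $X_B$ of full measure and probability measures $m_x$ on $\PP$ such that, for $x,y\in X_B$,
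\[
H^\rs_{x,y}(B)_*m_x=m_y\ \text{ if }y\in W^\rs(x),\qquad H^\ru_{x,y}(B)_*m_x=m_y\ \text{ if }y\in W^\ru(x).
\]
\end{proposition}

\begin{proof}
The homeomorphism $F(x,v):=(fx,B(x)v)$ of the compact space $M\times\PP$ preserves some probability measure $m$ that projects to $\mu$. Its disintegration $(m_x)$ satisfies $B(x)_*m_x=m_{fx}$ almost everywhere. We prove the stable assertion for this family. The unstable one is the same assertion for $F^{-1}$.

Select measurably one point in each atom of $\xi$, and call $\sigma(x)$ the point selected in $\xi(x)$. On the probability space $(M\times\PP,m)$, define
\[
V(x,v):=H^\rs_{x,\sigma(x)}\,v\in\PP,
\]
and let $\cF_k$ be the $\sigma$-algebra of events that depend only on $\xi_k(x)$. These $\sigma$-algebras increase with $k$, and $F^{-k}\cF_{k+j}=\cF_j$. We claim that, for every continuous $\varphi\colon\PP\to[-1,1]$ and every $j\ge1$,
\begin{equation}\label{e.claim}
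\E(\varphi(V)\mid\cF_j)=\E(\varphi(V)\mid\cF_0).
\end{equation}

Fix $\varepsilon>0$. Since $\dim_{\mathbb R}\PP<2d$, for large $n$ there is a measurable rounding map $\pi_n\colon\PP\to\PP$ that moves points by at most $e^{-\varepsilon n}$ and takes at most $e^{2d\varepsilon n}$ values. Let $h_k$ be the conditional Shannon entropy of $\pi_n(v)$ given $\cF_k$. The sequence $(h_k)$ is nonincreasing and lies in $[0,2d\varepsilon n]$. Hence $\sum_{k=n}^{2n-1}(h_k-h_{k+j})\le2jd\varepsilon n$, and we can choose $k=k(n)\in[n,2n]$ with
\[
h_k-h_{k+j}\le2jd\varepsilon.
\]
Because $m$ is $F^k$-invariant, $h_k$ and $h_{k+j}$ are also the entropies of $U_n:=\pi_n(B^{(k)}(x)v)$ given $\cF_0$ and given $\cF_j$. Their difference is the mean Kullback--Leibler divergence of the law of $U_n$ given $\cF_j$ from its law given $\cF_0$. Pinsker's inequality $\|p-q\|_1^2\le2D_{\mathrm{KL}}(p\,\|\,q)$ therefore yields
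\[
\E\sum_u\big|m(U_n=u\mid\cF_j)-m(U_n=u\mid\cF_0)\big|\le2\sqrt{jd\varepsilon}.
\]
Put $V_n:=B^{(k)}(\sigma(x))^{-1}U_n$. The matrix used here is $\cF_0$-measurable, so
\begin{equation}\label{e.almost}
\E\,\big|\E(\varphi(V_n)\mid\cF_j)-\E(\varphi(V_n)\mid\cF_0)\big|\le2\sqrt{jd\varepsilon}.
\end{equation}
On the other hand, $V_n=H^k_{x,\sigma(x)}\big(B^{(k)}(x)^{-1}U_n\big)$, and by \eqref{e.zero} applied to $B$,
\[
\dist\big(B^{(k)}(x)^{-1}U_n,\,v\big)\le\kappa(B^{(k)}(x))^2\,e^{-\varepsilon n}\longrightarrow0.
\]
Thus $V_n\to V$ almost surely. Letting $n\to\infty$ and then $\varepsilon\to0$ in \eqref{e.almost} proves \eqref{e.claim}.

As $j\to\infty$, the left side of \eqref{e.claim} tends to $\int\varphi(H^\rs_{x,\sigma(x)}v)\,dm_x(v)$, by martingale convergence. Letting $\varphi$ run over a countable dense set, we find that, on an invariant set of full measure, $(H^\rs_{x,\sigma(x)})_*m_x$ depends only on $\xi(x)$. By the first identity in \eqref{e.rel}, this is the desired assertion for $x$ and $y$ in the same atom. The general case follows from \eqref{e.atom}, the second identity in \eqref{e.rel}, and $B(x)_*m_x=m_{fx}$.
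\end{proof}

\subsection{Matrices with a common invariant measure}\label{ss.alg}

The identity component $G^0$ of the Lie group $G$ has finite index, and is Zariski dense in $\mathbf G$ because $\mathbf G$ is connected. So $G^0$ is also noncompact and irreducible. Let $\mathcal Q$ be the space of real quadratic forms on $\K^d$, regarded as a real vector space. The group $G$ acts linearly on $\mathcal Q$. Let $\Gamma$ be the set of linear subspaces of $\mathcal Q$ that are \emph{not} $G^0$-invariant.

\begin{lemma}\label{l.stab}
The stabilizer $G_\eta\subset G$ of any probability measure $\eta$ on $\PP$ preserves some $I\in\Gamma$.
\end{lemma}

\begin{proof}
If $G_\eta$ is compact, it preserves a positive definite form $q$, and we take $I:=\mathbb{R}q$. The matrices of determinant $1$ that preserve $I$ also preserve $q$, so they form a compact group. Hence $I\in\Gamma$.

Otherwise we begin with a classical argument of Furstenberg. Take an unbounded sequence $g_n\in G_\eta$ such that $g_n/\|g_n\|$ converges to a singular matrix $T\ne0$ and $g_n(\ker T)$ converges to a subspace $S$. For every $v\in\PP$, the sequence $g_nv$ accumulates only on lines contained in $S$ or in $\operatorname{im}T$. So $\eta=(g_n)_*\eta$ is supported on the union of these two proper subspaces. Choose nonzero real linear forms $\ell_1$ and $\ell_2$ vanishing on $S$ and on $\operatorname{im}T$, respectively.

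Let $I$ be the space of forms in $\mathcal Q$ that vanish on all lines in $\supp\eta$. It is $G_\eta$-invariant and contains $\ell_1\ell_2$. Suppose that $I$ is $G^0$-invariant, and let $w$ span a line in $\supp\eta$. Then $\ell_1(tgw)\,\ell_2(tgw)=0$ for all $(t,g)\in\K\times G^0$. By analyticity and connectedness, one of the two factors vanishes identically. So $G^0w$ spans a proper subspace of $\K^d$, contrary to irreducibility.
\end{proof}

\begin{corollary}\label{c.codim}
For each $l$ there is a closed semi-algebraic set $Z_l\subset G^l$, of codimension at least $l-\dim\Gamma$, that contains every $l$-tuple with a common invariant probability measure on $\PP$.
\end{corollary}

\begin{proof}
Invariance under $G^0$ amounts to invariance under $\mathfrak g$, so $\Gamma$ is a semi-algebraic subset of a finite union of Grassmannians. The stabilizer in $G$ of any $I\in\Gamma$ is a closed subgroup not containing $G^0$, and thus has real dimension at most $\dim G-1$. Hence the semi-algebraic set
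\[
\{(I,g_1,\dots,g_l)\in\Gamma\times G^l:\ g_1I=\dots=g_lI=I\}
\]
has dimension at most $\dim\Gamma+l(\dim G-1)$. Let $Z_l$ be the closure of its projection to $G^l$. Projections and closures of semi-algebraic sets are semi-algebraic and have no larger dimension \cite[Chapter~2]{BCR}. By Lemma~\ref{l.stab}, $Z_l$ contains the required tuples.
\end{proof}

\subsection{Proof of Theorem~\ref{t.main}}\label{ss.end}

Let $\sG$ be the complement of the closure $\overline{\sZ}$ in $C^{r,\nu}(M,G)$. It is open, and $\lambda_1>0$ on it. Given $A\in\sZ$ and $c\ge1$, take $\cU$ from Lemma~\ref{l.hol} and put $l:=c+\dim\Gamma$.

Since $C^0(M,G)$ is a separable metric space, $\sZ\cap\cU$ has a countable $C^0$-dense subset $\sZ_0$. The sets $X_B$, $B\in\sZ_0$, of Proposition~\ref{p.inv} have an intersection of full measure. By \eqref{e.product}, we can choose $(x_0,\dots,x_l)\in R^{l+1}$ so that all corners lie in this intersection and Lemma~\ref{l.sub} applies.

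For $B\in\sZ_0$, the matrices $g_1(B),\dots,g_l(B)$ all preserve the measure $m_{x_0}$ associated with $B$. So $\Phi(B)\in Z_l$ by Corollary~\ref{c.codim}. Since $\Phi$ is $C^0$-continuous and $Z_l$ is closed,
\[
\overline{\sZ}\cap\cU\subset\Phi^{-1}(Z_l).
\]
Let $\cV\subset\cU$ be an open neighborhood of $A$ in $C^{r,\nu}(M,G)$ on which $\Phi$ is a submersion. The semi-algebraic set $Z_l$ has a Whitney stratification \cite[\S9.7]{BCR}, and a submersion pulls it back to a Whitney stratification with the same codimensions. Thus $\cV\setminus\sG$ lies in a Whitney stratified set of codimension at least $c$.

In particular, no point of $\sZ$ is interior to $\overline{\sZ}$. Any nonempty open subset of $\overline{\sZ}$ would meet $\sZ$, so $\overline{\sZ}$ has empty interior and $\sG$ is dense. \qed

\end{document}
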